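\documentclass{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rb}{\overline{\mathbb{R}}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}

\title{Necessary and Sufficient Conditions for Rate-induced Tipping in Multi-Dimensional Dynamical Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kiers and Jones gave a condition that forces {\em rate-induced tipping} (R-tipping) in any dimension, and another, {\em forward inflowing stability} (FIS), that prevents it. Neither is necessary. We replace both results by equivalences. Some rescaling of a parameter shift tips to a given attractor exactly when a finite sequence of jumps and pauses of the parameter leads into its basin. No traversal of any part of the path tips exactly when the path satisfies an iterated form of forward basin stability, and this holds exactly when it is FIS with inflowing sets inside the frozen basins. We also prove a converse to the theorem of Kiers and Jones, with no assumption on the dynamics: if a path is not FIS, then a $C^k$-small change of the vector field and a uniformly small change of the scalar input produce a system that tips. For gradient-like systems without bifurcations, a monotone input can be left unchanged. A planar example shows that no fixed number of jumps can decide whether R-tipping is possible.
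\end{abstract}

\section{Introduction}\label{intro}

A system resting at a stable state can be dislodged by a change of parameters that would have been harmless had it been made slowly. This is rate-induced tipping; see \cite{APW,WXA} for background and applications. A basic problem is to decide, from the systems with frozen parameter, whether a given change causes tipping at some choice of speed. In dimensions greater than one, Kiers and Jones \cite{KJ} found one condition under which it does and another under which it does not. The purpose of this paper is to close the gap between them.

We work in their setting. Consider
\begin{equation}\label{frozen}
\dot x=f(x,\lambda),
\end{equation}
where $U\subset\R^n$ is open and $f\in C^k(U\times\R,\R^n)$, $k\ge2$. A {\em parameter shift} is a function $\Lambda\in C^2(\R,(\lambda_-,\lambda_+))$ with $\Lambda(s)\to\lambda_\pm$ and $\Lambda'(s)\to0$ as $s\to\pm\infty$. We extend it continuously to $\Rb=[-\infty,\infty]$, write $f_s=f(\cdot,\Lambda(s))$, and let $\phi_s^t$ be the flow of $f_s$. A {\em stable path} is a continuous map $X:\Rb\to U$ such that each $X(s)$ is a hyperbolic sink of $f_s$. The basin of this sink is $\B(s)$. We put $X_\pm=X(\pm\infty)$ and $\B_+=\B(\infty)$.

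A {\em timing} is a nondecreasing function $\sigma:\R\to\Rb$, and $\sigma_\pm$ are its limits at $\pm\infty$. It gives the non-autonomous system
\begin{equation}\label{timed}
\dot x=f_{\sigma(t)}(x).
\end{equation}
A timing may jump, pause, or cover only part of the path. We call it a {\em rescaling} if it is real-valued and smooth, $\dot\sigma>0$, and $\dot\sigma$ is constant near each of $\pm\infty$. The usual choice $\sigma(t)=rt$ is a rescaling, and so are the reparametrizations used in \cite{APW,KJ}. Exactly one solution $x^\sigma$ of \eqref{timed} tends to $X(\sigma_-)$ as $t\to-\infty$; it is the {\em pullback attractor}. We say that $\sigma$ {\em tracks} if $x^\sigma$ exists for all time and tends to $X(\sigma_+)$ as $t\to\infty$. Otherwise $\sigma$ {\em tips}.

We will also perturb the {\em pair} $(f,\Lambda)$. Vector fields carry the topology of $C^k$ convergence on compact sets. Inputs are regarded as elements of $C^0(\Rb,\R)$ with the uniform norm. By the Implicit Function Theorem, a nearby pair has a unique stable path near $X$, and tipping for that pair refers to this path.

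Section \ref{known} recalls the known conditions. In Section \ref{tipping} we show that a rescaling tips to a given attractor if and only if finitely many frozen orbits, followed in order, lead into its basin (Theorem \ref{stair}). The tipping condition of \cite{KJ} is the case of one fast jump. In Section \ref{exact} we use the same orbits to define {\em iterated forward basin stability}. We prove that it is necessary and sufficient for every timing to track, and that it is equivalent to a form of FIS (Theorem \ref{main}).

In Section \ref{converse} we prove that the FIS pairs are precisely the interior points of the set of pairs for which no rescaling tips (Theorem \ref{interior}). Thus FIS is the weakest open condition that excludes R-tipping. In Section \ref{nobif} we obtain the same conclusion with $\Lambda$ fixed, for gradient-like systems without bifurcations. Section \ref{example} gives planar systems that need arbitrarily many jumps in order to tip, and Section \ref{conclusion} says what remains open.

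\section{Known Conditions for R-Tipping}\label{known}

Following Ashwin, Perryman and Wieczorek \cite{APW}, the path is {\em forward basin stable} (FBS) if $X([-\infty,s])\subset\B(s)$ for all $s\in\R$. They proved that FBS prevents R-tipping when $n=1$. An example in \cite{KJ} shows that it does not when $n=2$, which led to the next definition.

We say that a vector field $g$ {\em points strictly into} a compact set $K$ if, for some $\eps>0$, no solution of $\dot x=g(x)+w(t)$ with $|w|\le\eps$ leaves $K$. This holds if $K$ has smooth boundary, or is a box, and $g$ is transverse to the boundary and directed inward.

\begin{defn}[\cite{KJ}]\label{FIS}
The path is {\em forward inflowing stable} (FIS) if there are compact sets $K(s)\subset U$, $s\in\R$, increasing with $s$, such that
\begin{enumerate}
\item $X(s)\in\Int K(s)$ and $f_s$ points strictly into $K(s)$;
\item $X_\pm\in\Int K_\pm$, where $K_-=\bigcap_sK(s)$ and $K_+=\overline{\bigcup_sK(s)}$;
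\item $K_+$ is a compact subset of $\B_+$.
\end{enumerate}
\end{defn}

The results that we improve are Theorem 3.6(1) and Proposition 4.3 of \cite{KJ}.

\begin{thm}[Kiers--Jones]\label{KJthm}
\
\begin{enumerate}
\item Let $Y$ be a stable path with $Y_+\ne X_+$. If $X(u)$ lies in the basin of $Y(v)$ for some $u<v$, then some rescaling tips.
\item If $X$ is FIS, then $\sigma(t)=rt$ tracks for every $r>0$.
\end{enumerate}
\end{thm}

Wieczorek, Xie and Ashwin \cite[Theorem 7.3]{WXA} extended statement 1 to a condition called forward threshold instability, which also detects reversible tipping. It again compares one earlier position of the sink with one later threshold, and it is sufficient but not necessary. They also characterize tipping for a given input by a connecting orbit of the compactified non-autonomous system, which is not a condition on the frozen systems.

Our point of view comes from control theory. Zhang \cite{Zhang} treats the input as a control in order to find optimal tipping strategies for scalar equations. For a single autonomous system, reachable sets under small forcing are used to build isolating blocks by Meyer and McGehee \cite{MM}, and barrier certificates by Ratschan \cite{Ratschan}. Lemma \ref{smooth} and Proposition \ref{criterion} adapt that idea to a path. The main work here is to remove the forcing: altogether in Theorem \ref{main}, and in favor of smooth perturbations of the model in Theorems \ref{interior} and \ref{fixed}.

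\section{Conditions Equivalent to R-Tipping}\label{tipping}

In this section and the next, $\Lambda$ need only be continuous on $\Rb$, so the results also apply to perturbed pairs. An {\em $\eps$-solution} is an absolutely continuous solution of
\begin{equation}\label{forced}
\dot x=f_{\sigma(t)}(x)+w(t),
\end{equation}
where $\sigma$ is a timing and the forcing $w$ is measurable with $|w|\le\eps$. The letter $L$ denotes a Lipschitz constant in $x$ on the relevant compact set. We will often use two elementary facts.
\begin{itemize}
\item[(C)] On a bounded time interval, solutions depend continuously on the initial value, and on the parameter and the forcing under bounded convergence almost everywhere. This follows from Gronwall's inequality.
\item[(R)] If $x$ solves \eqref{forced} and $\xi$ is Lipschitz, then $x+\xi$ solves \eqref{forced} with the same timing and a forcing that differs from $w$ by at most $L|\xi|+|\dot\xi|$.
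\end{itemize}

The first lemma describes the behavior while the parameter stays near one value.

\begin{lemma}\label{local}
Let $s_0\in\Rb$ and let $C\subset\B(s_0)$ be compact. There is a compact neighborhood $N\subset\B(s_0)$ of $C\cup\{X(s_0)\}$, arbitrarily small if $C=\{X(s_0)\}$, with the following property. For each $\delta>0$ there are $\eps,T>0$ and an interval $J\ni s_0$, open in $\Rb$, such that
\begin{enumerate}
\item an $\eps$-solution that starts in $N$ and has its timing in $J$ stays in $N$, and it stays within $\delta$ of $X(s_0)$ once time $T$ has elapsed;
\item two such solutions with the same timing and $w=0$ approach each other at a uniform exponential rate;
\item $X(s)\in\Int N$ and $N\subset\B(s)$ for $s\in J$.
\end{enumerate}
These conclusions persist for nearby pairs.
\end{lemma}
\begin{proof}
By the converse Lyapunov theorem \cite{Wilson}, there is a smooth proper function $V:\B(s_0)\to[0,\infty)$ that vanishes only at $X(s_0)$ and satisfies $\nabla V\cdot f_{s_0}<0$ elsewhere. Let $N=\{V\le b\}$ for a suitable $b$, and choose $a\in(0,b)$ so that $\{V\le a\}$ lies within $\delta$ of $X(s_0)$. On $\{a\le V\le b\}$, the function $V$ decreases at a uniform rate along every small perturbation of $f_{s_0}$. This gives statement 1.

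In a suitable inner product, $\langle Df_s(x)v,v\rangle\le-\kappa\langle v,v\rangle$ with $\kappa>0$, for $s$ near $s_0$ and $x$ in a ball about $X(s_0)$. We may decrease $\delta$ so that solutions end up in this ball, which gives statement 2. Shrink $J$ so that $X(J)\subset\Int N$. Statement 2 for a constant timing then gives $N\subset\B(s)$. All the inequalities used survive $C^1$-small perturbations.
\end{proof}

It follows that
$$\mathcal B=\{(x,s)\in U\times\Rb: x\in\B(s)\}$$
is open. It also follows that a solution of \eqref{timed} which stays in a compact subset of $\B(\sigma_\pm)$ as $t\to\pm\infty$ tends to $X(\sigma_\pm)$. By statement 2, the solutions with $x(a)=X(\sigma_-)$ converge as $a\to-\infty$, and their limit is the only solution tending to $X(\sigma_-)$ in the past. This constructs $x^\sigma$ for every timing, extending \cite[Theorem 2.2]{APW}.

Next we introduce the objects that replace the past positions of the sink.

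\begin{defn}
A {\em staircase} is a concatenation of finitely many frozen orbits, starting on the path and taken in the order of the parameter. For $s\in\Rb$ and $m\ge0$, the endpoints of staircases with $m$ steps form the set
$$R_m(s)=\left\{\phi_{s_m}^{t_m}\circ\cdots\circ\phi_{s_1}^{t_1}(X(u)):\ -\infty\le u\le s_1\le\cdots\le s_m\le s,\ t_i\ge0\right\}.$$
We put $R(s)=\bigcup_mR_m(s)$.
\end{defn}

Thus FBS says that $R_0(s)\subset\B(s)$. Staircases, timings and rescalings approximate one another.

\begin{lemma}\label{approx}
\
\begin{enumerate}
\item Each point of $R(s)$ is a limit of endpoints of staircases that start at $X_-$ and use parameters at most $s$.
\item For every timing, $x^\sigma(t)\in\overline{R(\sigma(t))}$ as long as $x^\sigma(t)$ exists.
\item For every timing there are rescalings $\sigma_j\to\sigma$ almost everywhere such that $x^{\sigma_j}\to x^\sigma$ locally uniformly on the domain of $x^\sigma$.
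\end{enumerate}
\end{lemma}
\begin{proof}
The open set $\mathcal B$ contains the compact graph of $X$. So for each $u$ there are $-\infty=u_0\le\cdots\le u_l=u$ with $X(u_{i-1})\in\B(u_i)$. Long pauses at $u_1,\dots,u_l$ carry $X_-$ arbitrarily close to $X(u)$, which proves statement 1.

For statement 2, approximate $x^\sigma$ by the solution with $x(a)=X(\sigma_-)$, for $a$ very negative. Then approximate $\sigma$ on $[a,t]$ by nondecreasing step functions with values in $[\sigma_-,\sigma(t)]$, and use (C).

By statements 1 and 2, we can replace $\sigma$ before a very negative time by a staircase from $X_-$, while changing $x^\sigma$ arbitrarily little on a given later compact interval. By a diagonal argument we may therefore assume in statement 3 that $\sigma=-\infty$ on some $(-\infty,a+1]$. Take any rescalings $\sigma_j\to\sigma$ almost everywhere. Then $\sigma_j(a)\to-\infty$, so $x^{\sigma_j}\to X_-$ uniformly on $(-\infty,a]$ by Lemma \ref{local}. Now apply (C).
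\end{proof}

We can now turn the first half of Theorem \ref{KJthm} into an equivalence. The set $W$ below can be a small trapping neighborhood of any attractor of $f_\infty$ that does not contain $X_+$.

\begin{thm}\label{stair}
Let $W\subset U\setminus\{X_+\}$ be a compact set into which $f_\infty$ points strictly. There is a rescaling with $x^\sigma(t)\in W$ for all large $t$ if and only if $R(\infty)\cap\Int W\ne\emptyset$. In that case all nearby pairs also have such a rescaling.
\end{thm}
\begin{proof}
By (R), $\phi_\infty^1(W)\subset\Int W$. If $x^\sigma(t)\in W$, then by Lemma \ref{approx} there is a point of $R(\infty)$ so close to $x^\sigma(t)$ that $\phi_\infty^1$ maps it into $\Int W$. Its image again belongs to $R(\infty)$.

Conversely, suppose that a staircase ends in $\Int W$ at time $0$. Regard it as the pullback attractor of a timing $\sigma$, with $\sigma(t)=\infty$ for $t>0$. The rescalings of Lemma \ref{approx} satisfy $x^{\sigma_j}(1)\in\Int W$ for large $j$, and $\sigma_j(1)\to\infty$. For $t\ge1$ and large $j$, the difference $f_{\sigma_j(t)}-f_\infty$ is a small forcing near $W$, so the solution stays in $W$. Finally, the hypotheses on $W$ and the existence of such a staircase are open conditions on the pair.
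\end{proof}

Under the hypothesis of Theorem \ref{KJthm}(1), a jump from $u$ to $v$ followed by long pauses along $Y$ is a staircase that ends near $Y_+$. So that statement is a special case.

\section{Iterated Forward Basin Stability and Forward Inflowing Stability}\label{exact}

We now turn to conditions that exclude tipping. An {\em $\eps$-solution from $X_-$} is an $\eps$-solution on some $(-\infty,T]$ such that $x=X_-$, $\sigma=-\infty$ and $w=0$ for all sufficiently negative $t$. Let $A_\eps(s)$ be the closure of the set of endpoints $x(T)$ of those with $\sigma(T)\le s$. These sets increase with $s$, and they contain $R(s)$ by Lemma \ref{approx}. They can be smoothed into an inflowing family.

\begin{lemma}\label{smooth}
Suppose that $A_\eps(\infty)$ is a compact subset of $U$, and let $d_s=\dist(\cdot,A_\eps(s))$. For each small $\rho>0$ there are compact sets $K(s)$, $s\in\Rb$, increasing with $s$ and having smooth boundaries, such that
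$$\{d_s\le\rho/2\}\subset K(s)\subset\{d_s\le2\rho\}$$
and the outward unit normal $\nu$ satisfies $\nu\cdot f_s\le-\eps/2$ on $\partial K(s)$.
\end{lemma}
\begin{proof}
The set $A_\eps(s)$ is forward invariant under $\dot x=f_s(x)+w$ for $|w|\le\eps$. Let $x'\notin A_\eps(s)$ be a point where $d_s$ is differentiable, and let $y$ be the nearest point of $A_\eps(s)$. Then $p=\nabla d_s(x')=(x'-y)/|x'-y|$. The solution from $y$ with $w=\eps p$ cannot move closer to $x'$, so $p\cdot f_s(y)\le-\eps$.

Let $V_s$ be the convolution of $d_s$ with a fixed smooth probability density supported in the ball of radius $\rho/4$, and put $K(s)=\{V_s\le\rho\}$. These sets increase with $s$. The inclusions hold because $|V_s-d_s|\le\rho/4$. If $V_s(x)=\rho$ and $|x'-x|\le\rho/4$, then $d_s(x')>0$ and $|x-y|\le2\rho$. Averaging over $x'$ gives
$$\nabla V_s(x)\cdot f_s(x)\le-\eps+2L\rho\le-\eps/2$$
for small $\rho$. Thus $\rho$ is a regular value of $V_s$, and the last claim follows from $|\nabla V_s|\le1$.
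\end{proof}

\begin{prop}\label{criterion}
The path is FIS if and only if $A_\eps(\infty)$ is a compact subset of $\B_+$ for some $\eps>0$. In that case all nearby pairs are FIS, and every rescaling tracks.
\end{prop}
\begin{proof}
Suppose that $A_\eps(\infty)$ is a compact subset of $\B_+$. For small $\rho$, the sets of Lemma \ref{smooth} satisfy Definition \ref{FIS}, since $K(\infty)\subset\B_+$ and $K(s)$ contains the ball of radius $\rho/2$ about $X(s)$. By the uniform transversality and Lemma \ref{local}, the same sets work for nearby pairs. For a rescaling, $x^\sigma$ stays in $A_\eps(\infty)$ by Lemma \ref{approx}, and so it tends to $X_+$.

Conversely, let $K(s)$ be as in Definition \ref{FIS}. Use Lemma \ref{local} to add two sets $K(-\infty)\subset K_-$ and $K(\infty)\supset K_+$, with $X_-\in\Int K(-\infty)$ and $K(\infty)\subset\B_+$. Each $s\in\Rb$ now has a neighborhood $J_s$ and a number $\eps_s>0$ such that $\eps_s$-solutions with timing in $J_s$ cannot leave $K(s)$. By compactness (Cousin's lemma), there are a partition $-\infty=a_0<\cdots<a_l=\infty$ and points $s_i\in[a_{i-1},a_i]$ with $[a_{i-1},a_i]\subset J_{s_i}$. The sets $K(s_i)$ increase with $i$. Let $\eps=\min_i\eps_{s_i}$. By induction on $i$, an $\eps$-solution from $X_-$ stays in $K(s_i)$ as long as $\sigma(t)\le a_i$. Hence $A_\eps(\infty)\subset K(\infty)$.
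\end{proof}

Here is the condition that plays the role of FBS in every dimension.

\begin{defn}
The path is {\em iterated forward basin stable} (IFBS) if, for every $s\in\Rb$, the set $R(s)$ is contained in a compact subset of $\B(s)$.
\end{defn}

\begin{thm}\label{main}
For any $n$ and any stable path, the following are equivalent.
\begin{enumerate}
\item Every timing tracks.
\item The path is IFBS.
\item The path is FIS, with sets that satisfy $K(s)\subset\B(s)$ for all $s\in\R$.
\end{enumerate}
The sets in statement 3 can be chosen with smooth boundaries transverse to $f_s$.
\end{thm}
\begin{proof}
Assume statement 3. For finite $s$ we have $R(s)\subset K(s)$, because the sets are nested and forward invariant. Taking limits gives $R(\infty)\subset K_+$, and $R(-\infty)=\{X_-\}$. This is statement 2. Under statement 2, Lemma \ref{approx} keeps $x^\sigma$ in the compact set $\overline{R(\sigma_+)}\subset\B(\sigma_+)$. So it exists for all time and tends to $X(\sigma_+)$, which is statement 1.

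Now assume statement 1. By Lemma \ref{local} and compactness, there are $\eps_0>0$, a partition $-\infty=a_0<\cdots<a_l=\infty$, and compact sets $N_i$ with two properties. First, $X(s)\in\Int N_i$ and $N_i\subset\B(s)$ for $s\in[a_{i-1},a_i]$. Second, $\eps_0$-solutions with timing in $[a_{i-1},a_i]$ cannot leave $N_i$. We prove the following by induction on $i$.
\begin{itemize}
\item[$(P_i)$] There are $\eps>0$ and a compact set $Q_i\subset\mathcal B$ such that $(x(T),\sigma(T))\in Q_i$ for every $\eps$-solution from $X_-$ with $\sigma(T)\le a_i$.
\end{itemize}
For $i=1$ take $Q_1=N_1\times[a_0,a_1]$. Suppose that $(P_{i-1})$ holds and $(P_i)$ fails. Then there are $1/j$-solutions $x_j$ from $X_-$, with $\sigma_j(T_j)\le a_i$, such that
\begin{equation}\label{escape}
(x_j(T_j),\sigma_j(T_j))\ \text{ has no limit point in }\mathcal B.
\end{equation}
By $(P_{i-1})$, we have $\sigma_j(T_j)>a_{i-1}$ for large $j$. Continue each solution beyond $T_j$ with constant timing and no forcing. Translate time so that $\sigma_j\le a_{i-1}$ for $t<0$ and $\sigma_j>a_{i-1}$ for $t>0$. Then $T_j\ge0$.

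By Helly's selection theorem we may assume that $\sigma_j$ converges pointwise to a timing $\sigma$. For $t<0$ we have $(x_j(t),\sigma_j(t))\in Q_{i-1}$. By the Arzel\`a--Ascoli theorem we may therefore assume that $x_j$ converges locally uniformly on $(-\infty,0]$ to a solution $x$ of \eqref{timed}, with $(x(t),\sigma(t))\in Q_{i-1}$ for $t<0$. As $t\to-\infty$, this solution accumulates only on the slice of $Q_{i-1}$ at $\sigma_-$, which is a compact subset of $\B(\sigma_-)$. Hence it tends to $X(\sigma_-)$, and so $x=x^\sigma$.

By statement 1, $x$ continues for all time and tends to $X(\sigma_+)\in\Int N_i$. Fix $T>0$ with $x(T)\in\Int N_i$. By (C), $x_j\to x$ uniformly on $[0,T]$. If $T_j\ge T$ for infinitely many $j$, then for large such $j$ the point in \eqref{escape} lies in the compact set $N_i\times[a_{i-1},a_i]\subset\mathcal B$, a contradiction. Otherwise we may assume that $T_j\to T_*\le T$ and $\sigma_j(T_j)\to v$. Then $\sigma(t)=v$ for $t>T_*$, so $x$ is an orbit of $f_v$ from that time on, and it converges to $X(v)$. Thus the points in \eqref{escape} converge to $(x(T_*),v)\in\mathcal B$, again a contradiction. This proves $(P_i)$.

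Raising the value of a timing at the final instant does not change the solution. So $(P_l)$ gives $A_\eps(s)\times\{s\}\subset Q_l$ for every $s\in\Rb$. Since $Q_l$ is compact and $\mathcal B$ is open, the sets of Lemma \ref{smooth} satisfy $K(s)\subset\B(s)$ for all $s\in\Rb$ when $\rho$ is small. This is statement 3.
\end{proof}

\begin{remark}
Let $n=1$ and suppose that $R_0(s)\subset\B(s)$ for all $s\in\Rb$. Orbits in a basin move monotonically toward the sink, so the interval $R_0(s)$ is forward invariant under $\phi_s$, and $R(s)=R_0(s)$. Thus in one dimension IFBS is just FBS with the endpoint $s=\infty$ included.
\end{remark}

\section{A Converse for Forward Inflowing Stability}\label{converse}

FIS by itself allows a solution to leave $\B(s)$ for a while, provided that it ends at $X_+$. It is therefore the natural candidate for characterizing tipping under rescalings of the whole path. An exact equivalence fails in a borderline situation pointed out in \cite{KJ}. For instance, take $\dot x=-(x-\lambda)(x-\lambda+1)$ with $\Lambda$ increasing from $0$ to $1$. Every rescaling tracks $X=\Lambda$, but $X_-\in\partial\B_+$, so the path is not FIS. We will prove that every exception can be made to tip by an arbitrarily small perturbation.

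If FIS fails, Proposition \ref{criterion} provides escaping solutions with a small forcing in $\R^n$. We have to imitate this forcing with the single parameter $\lambda$. We must also leave $f_\infty$ untouched, since the complement of $\B_+$ might disappear under perturbation.

In this section $k$ is finite, and we normalize $\lambda_+=0$, so that $\Lambda(s)\in[\lambda_-,0)$ for $s<\infty$. In the next two lemmas we assume that $f$ vanishes for $x$ outside a compact subset of $U$, and we extend it by zero to $x\in\R^n$. The first lemma perturbs $f$ so that small fluctuations of $\lambda$ can push in every direction.

\begin{lemma}\label{hull}
For small $\eta>0$ there are $C^k$ vector fields $f^\eta$ and continuous functions $\eps^\eta:[\lambda_-,0)\to(0,\infty)$ such that $f^\eta\to f$ in $C^k$ as $\eta\to0$, $f^\eta(\cdot,0)=f(\cdot,0)$, and
$$f(x,\lambda)+w\in\conv\{f^\eta(x,(1+\eta u)\lambda):|u|\le1\}$$
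whenever $x\in\R^n$, $\lambda\in[\lambda_-,0)$ and $|w|\le\eps^\eta(\lambda)$.
\end{lemma}
\begin{proof}
We first undo the effect of averaging over $u$. Define
$$Sg(x,\lambda)=\frac12\int_{-1}^1g(x,(1+\eta u)\lambda)\,du.$$
Then $S\lambda^j=m_j\lambda^j$, where $m_0=1$ and $m_j\to1$ as $\eta\to0$. Define a polynomial $q$ by
$$1-zq(z)=\prod_{j=0}^k(1-z/m_j),$$
and put $g=q(S)f$. The coefficients of $q$ are bounded and sum to $1$. Each $S^if$ tends to $f$ in $C^k$ and agrees with $f$ at $\lambda=0$, so the same is true of $g$.

Let $\omega$ be a positive, concave, nondecreasing modulus of continuity for $\partial_\lambda^kf$ on $\R^n\times[2\lambda_-,0]$. Write $r=\eta|\lambda|$. Constants below are independent of $x$, $\lambda$ and $\eta$. The values $g(x,(1+\eta u)\lambda)$ involve $f(x,\cdot)$ only within distance $O(r)$ of $\lambda$. There, $f(x,\cdot)$ differs from its Taylor polynomial of degree $k$ at $\lambda$ by $O(r^k\omega(r))$. The operator $q(S)$ preserves the polynomials of degree at most $k$, and $I-Sq(S)$ annihilates them. Hence
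\begin{equation}\label{taylor}
Sg(x,\lambda)=f(x,\lambda)+O(r^k\omega(r)),\qquad g(x,(1+\eta u)\lambda)=P(u)+O(r^k\omega(r)),
\end{equation}
where $P$ is a polynomial of degree at most $k$ depending on $x,\lambda,\eta$.

Next we add an oscillation that is larger than these errors and still $C^k$-small. Let $\beta(r)$ be the average of $\sqrt{\omega(vr)}$ with respect to a fixed smooth probability density in $v$ supported in $[1,2]$. Then $\beta$ is smooth for $r>0$, and
$$\sqrt{\omega(r)}\le\beta(r)\le\sqrt{2\omega(r)},\qquad|\beta^{(j)}(r)|\le C_jr^{-j}\beta(r).$$
Let $h(u)=(\sin\pi u,\sin2\pi u,\dots,\sin n\pi u)$, and define
$$H(\lambda)=r^k\beta(r)\,h(\eta^{-1}\log|\lambda|),\qquad H(0)=0.$$
We have $|H^{(j)}(\lambda)|\le Cr^{k-j}\beta(r)$ for $j\le k$. So $H$ is $C^k$, and $H\to0$ in $C^k$ on bounded intervals as $\eta\to0$. Put $f^\eta=g+H$. With $\theta=\eta^{-1}\log|\lambda|$,
\begin{equation}\label{osc}
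H((1+\eta u)\lambda)=r^k\beta(r)\,[h(\theta+u)+O(\eta)].
\end{equation}

Fix a unit vector $p$. Let $\psi$ be the component of $u\mapsto p\cdot h(\theta+u)$ that is orthogonal in $L^2(-1,1)$ to the polynomials of degree at most $k$. A nonconstant trigonometric polynomial is not an algebraic polynomial, so $\psi\ne0$. By compactness in $p$ and in $\theta$ modulo $2$, there are constants $c,M>0$ with $\int\psi^2\ge c$ and $|\psi|\le M$. Then $(1+\psi/M)/2$ is a probability density on $[-1,1]$. Since $h(\theta+\cdot)$ has mean zero, \eqref{taylor} and \eqref{osc} give
$$\int_{-1}^1p\cdot f^\eta(x,(1+\eta u)\lambda)\,\frac{1+\psi(u)/M}{2}\,du\ \ge\ p\cdot f(x,\lambda)+r^k\beta(r)\left(\frac{c}{2M}-C\eta-C\sqrt{\omega(r)}\right).$$
For small $\eta$ the last factor is at least $c/4M$, uniformly in $\lambda\in[\lambda_-,0)$. As $p$ is arbitrary, the compact convex hull contains the ball about $f(x,\lambda)$ of radius $\eps^\eta(\lambda)=cr^k\beta(r)/4M$.
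\end{proof}

The available forcing $\eps^\eta$ dies out as $\lambda\to0$. The next lemma shows that it is still enough.

\begin{lemma}\label{chain}
Suppose that the path is not FIS. Let $x_0\in\B(-\infty)$, and let $\eps:[-\infty,\infty)\to(0,\infty)$ be continuous. Then \eqref{forced} has a solution $z$ on some interval $[0,t^*)$, $t^*\le\infty$, such that
\begin{enumerate}
\item the timing $\sigma:[0,t^*)\to[-\infty,\infty)$ is continuous, $\sigma(0)=-\infty$, and $\sigma(t)\to\infty$ as $t\to t^*$;
\item $z(0)=x_0$ and $|w(t)|\le\eps(\sigma(t))$;
\item for some times $0=t_0<t_1<\cdots\to t^*$, the sequence $z(t_i)$ has no limit point in $\B_+$.
\end{enumerate}
\end{lemma}
\begin{proof}
We begin with a steering principle. Suppose we have $1/j$-solutions on intervals of length at least $\tau>0$, with timings in $[a,b]$, whose initial values tend to $y$ and whose final values tend to $y'$. Then, for each $\eps'>0$, the point $y$ can be joined to any point sufficiently close to $y'$ by an $\eps'$-solution whose timing runs continuously from $a$ to $b$. To see this, fix a large $j$ and use (C) to replace the timing by such a continuous one. Then correct both endpoints by (R), with $\xi$ linear on the first and last intervals of length $\tau/2$ and zero in between.

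Exhaust the bounded open set $\B_+$ by compact sets $C_j\subset\Int C_{j+1}$. By Proposition \ref{criterion}, there is a $1/j$-solution $x_j$ from $X_-$ with $x_j(T_j)\notin\Int C_j$. Stopping at the first exit, or using the constant solution if $X_-\notin\Int C_j$, we may assume that the $x_j$ are uniformly bounded. For $m=1,2,\dots$ let $t_j^m=\sup\{t\le T_j:\sigma_j(t)\le m\}$. Along a subsequence, for every $m$,
$$x_j(t_j^m)\to y_m,\qquad t_j^{m+1}-t_j^m\to\tau_m\in[0,\infty].$$

The sequence $y_m$ has no limit point in $\B_+$. If $y$ were one, apply Lemma \ref{local} with $s_0=\infty$ and $C=\{y\}$, and choose $m$ with $y_m\in\Int N$ and $[m,\infty]\subset J$. Then $x_j(T_j)\in N\subset\Int C_j$ for large $j$, a contradiction.

The steering principle joins $x_0$ to $X_-$, since the $f_{-\infty}$-orbit of $x_0$ converges to $X_-$. For each $m$ it also joins $X_-$ to every point near $y_m$, with a timing that runs from $-\infty$ to $m$. In each application we take $\eps'$ to be the minimum of $\eps$ on $[a,b]$.

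Suppose that $\tau_m>0$ for an infinite sequence of indices $m_1<m_2<\cdots$. Then the principle also joins $y_{m_i}$ to $y_{m_{i+1}}$, with a timing from $m_i$ to $m_{i+1}$. Concatenating these pieces gives $z$.

Otherwise $\tau_m=0$ for all $m\ge M$. Speeds are bounded, so $y_m=y_M$ for all such $m$, and hence $y_M\notin\B_+$. Take a timing that increases strictly and continuously from $M$ to $\infty$ in a short time, and take the unforced solution that ends at $y_M$. It starts close to $y_M$, so we can steer from $x_0$ to its initial point and then follow it.
\end{proof}

We also need the Filippov--Wa\.zewski relaxation theorem \cite[Chapter 2, Section 4]{AC}, in the following form. Let $F(t,x,u)$, $|u|\le1$, be continuous and uniformly Lipschitz in $x$. On a compact interval, every solution of $\dot x\in\conv\{F(t,x,u):|u|\le1\}$ is a uniform limit of solutions of $\dot x=F(t,x,u(t))$ with the same initial value and with $u$ measurable. By (C), we may take $u$ continuous and zero at both ends.

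\begin{thm}\label{interior}
Let $2\le k<\infty$ and $f\in C^k$. For any $n$ and any stable path, the following are equivalent.
\begin{enumerate}
\item The path is FIS.
\item There is a neighborhood of $(f,\Lambda)$ in $C^k\times C^0$ such that, for every pair in it, every rescaling tracks.
\end{enumerate}
\end{thm}
\begin{proof}
Statement 1 implies statement 2 by Proposition \ref{criterion}. Suppose that the path is not FIS, and fix an open neighborhood of $(f,\Lambda)$.

Choose a smooth compactly supported $\chi:U\to[0,1]$ that equals $1$ near the path and on so large a set that $(\chi f,\Lambda)$ is in the neighborhood. The path is not FIS for $\chi f$ either. Indeed, an inflowing family for $\chi f$ lies in $\{\chi>0\}$, where the two systems differ by a change of time, so it would also satisfy Definition \ref{FIS} for $f$. We may therefore replace $f$ by $\chi f$ and use the two lemmas.

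Fix a small $\eta$. Let $x_0\in\B(-\infty)$ be the sink of $f^\eta(\cdot,\lambda_-)$ near $X_-$. Apply Lemma \ref{chain} with $\eps(s)=\eps^\eta(\Lambda(s))/2$ to obtain $z$, $\sigma$ and $t_i$. Choose positive numbers $\rho_i\to0$ so small that
$$\left(L+\frac1{t_{i+1}-t_i}\right)\rho_i\le\eps(\sigma(t))\quad\text{for }t\in[t_i,t_{i+1}].$$
We construct a continuous $u:[0,t^*)\to[-1,1]$, vanishing at each $t_i$, such that the solution of
$$\dot x=f^\eta(x,\lambda(t)),\qquad\lambda(t)=(1+\eta u(t))\Lambda(\sigma(t)),\qquad x(0)=x_0$$
satisfies $|x(t_i)-z(t_i)|\le\rho_i$ for all $i$. Suppose this has been done up to $t_i$. Let $\xi$ be linear on $[t_i,t_{i+1}]$, with $\xi(t_i)=x(t_i)-z(t_i)$ and $\xi(t_{i+1})=0$. By (R), $z+\xi$ solves \eqref{forced} with forcing at most $\eps^\eta(\Lambda(\sigma(t)))$. By Lemma \ref{hull}, it solves the convexified equation for $f^\eta$. The relaxation theorem now provides $u$ on $[t_i,t_{i+1}]$.

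For $t\le0$ put $\sigma=-\infty$, $\lambda=\lambda_-$ and $x=x_0$. If $t^*<\infty$, put $\sigma=\infty$ and $\lambda=0$ for $t\ge t^*$. Then $\lambda$ is continuous on $\Rb$. The points $x(t_i)$ have no limit point in $\B_+$. If $t^*=\infty$, this shows that $x(t)\not\to X_+$. If $t^*<\infty$, it shows that $x(t^*)\notin\B_+$, and again $x(t)\not\to X_+$, because $f^\eta(\cdot,0)=f_\infty$.

Since $\sigma$ is continuous with limits $\pm\infty$, there is a rescaling $\tilde\sigma$ with $|\Lambda\circ\tilde\sigma-\Lambda\circ\sigma|\le\eta$. Put $\tilde\Lambda=\lambda\circ\tilde\sigma^{-1}$. Then $|\tilde\Lambda-\Lambda|\le\eta(1+|\lambda_-|)$, so $(f^\eta,\tilde\Lambda)$ lies in the given neighborhood when $\eta$ is small. Its stable path runs from $x_0$ to $X_+$, and $x$ is its pullback attractor for $\tilde\sigma$. This rescaling tips.
\end{proof}

\section{Systems Without Bifurcations}\label{nobif}

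R-tipping is usually studied in families that have no bifurcations along the path, so that the rate is the only possible cause of tipping. For gradient-like families of this kind we can keep $\Lambda$ fixed, and FIS becomes a condition on staircases alone. We assume the following.
\begin{itemize}
\item[(H)] The shift $\Lambda$ is strictly increasing. There is a compact set $D\subset U$ containing the path in its interior such that, for every $s\in\Rb$, the field $f_s$ points strictly into $D$ and its chain recurrent set in $D$ consists of hyperbolic equilibria.
\end{itemize}
The condition on the fields holds, for example, for dissipative gradient systems with nondegenerate critical points. Under (H), the equilibria in $D$ form finitely many disjoint $C^1$ branches over $[\lambda_-,\lambda_+]$.

We use two published results. First, suppose that a solution of \eqref{timed} stays in a compact subset of $U$. Then its omega limit set is connected and chain recurrent for $f_{\sigma_+}$ \cite{BH}. Second, let $A(t)$ be a bounded continuous matrix function on an interval of length at least one, with spectrum bounded away from the imaginary axis. If $A$ varies sufficiently little on each unit interval, then $\dot\xi=A(t)\xi$ has an exponential dichotomy. The allowed variation and the dichotomy constants depend only on the two bounds \cite[Lecture 6, Proposition 1]{Coppel}.

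\begin{thm}\label{fixed}
Assume (H), and let $2\le k\le\infty$. The following are equivalent.
\begin{enumerate}
\item The path is FIS.
\item The path is IFBS.
\item For every $\tilde f$ in some $C^k$ neighborhood of $f$, every rescaling tracks for the pair $(\tilde f,\Lambda)$.
\end{enumerate}
Suppose also that, for each equilibrium $Y_+\ne X_+$ of $f_\infty$ in $D$, the unstable manifold of $Y_+$ meets the basin of a sink other than $X_+$. (This is automatic if $Y_+$ is a sink.) If the path is not FIS, then $f$ is in the closure of a $C^k$-open set of vector fields for each of which some rescaling of $\Lambda$ tips.
\end{thm}
\begin{proof}
Statement 2 implies statement 1 by Theorem \ref{main}, and statement 1 implies statement 3 by Proposition \ref{criterion}. Suppose that the path is not IFBS. By Theorem \ref{main}, some timing $\sigma$ tips. Write $x=x^\sigma$, $\lambda=\Lambda\circ\sigma$ and $\lambda^*=\Lambda(\sigma_+)$. The solution $x$ stays in $D$, so it converges to $Y(\lambda^*)$ for a branch $Y$ of equilibria other than the one containing the path. Put $Y_+=Y(\lambda_+)$.

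A constant timing tracks, so $\lambda$ is not constant. Choose continuity points $a<b$ of $\lambda$ with $\lambda(a)<\lambda(b)$ and $e^{L(b-a)}\le3/2$. Take the rescalings $\sigma_j$ of Lemma \ref{approx}, and write $\lambda_j=\Lambda\circ\sigma_j$. Pass to a subsequence, and slow $\sigma_j$ down from just before time $j$ onward, so that
$$\int_0^j|\lambda_j-\lambda|\,dt\to0,\qquad\lambda_j(j)\to\lambda^*,\qquad\dot\lambda_j\le1/j\ \text{ for }t\ge j.$$

{\em Step 1: nearby solutions that do not converge to $X_+$.} Let $\delta>0$ be small. Choose $t_0\ge\max\{b,0\}$ so that $\lambda^*-\lambda(t)<\delta$ and $|x(t)-Y(\lambda^*)|<\delta$ for $t\ge t_0-1$. Define
$$z_j(t)=\begin{cases}x(t),&t_0\le t\le j,\\ Y(\lambda_j(t))+e^{j-t}\big(x(j)-Y(\lambda_j(j))\big),&t\ge j.\end{cases}$$
The defect $e_j=\dot z_j-f(z_j,\lambda_j)$ satisfies $\gamma_j:=\sup_{t\ge t_0}\int_t^{t+1}|e_j|\to0$. For large $j$ we have $|z_j-Y(\lambda_j)|=O(\delta)$, and $\lambda_j$ varies by $O(\delta)$ on each unit interval in $[t_0,\infty)$. Hence $A_j(t)=D_xf(Y(\lambda_j(t)),\lambda_j(t))$ has an exponential dichotomy on $[t_0,\infty)$, with constants independent of $j$ and of small $\delta$. Let $G_j$ be its Green's function.

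The curve $z_j+\xi$ solves $\dot y=f(y,\lambda_j)$ exactly when
$$\dot\xi=A_j\xi+N_j(t,\xi)-e_j,$$
where $N_j(t,0)=0$ and $N_j$ has Lipschitz constant $O(\delta)$ on $|\xi|\le\delta$. For small $\delta$ and large $j$, the map
$$\xi\mapsto\int_{t_0}^\infty G_j(t,u)\big(N_j(u,\xi(u))-e_j(u)\big)\,du$$
is a contraction of the ball $\sup|\xi|\le\delta$, and its fixed point has norm $O(\gamma_j)$. This gives solutions $y_j$ with $\sup|y_j-z_j|\to0$. They stay within $O(\delta)$ of $Y(\lambda_j)$, so they do not converge to $X_+$. Continue them backward to time $b$. By (C),
$$\Delta_j:=y_j(b)-x^{\sigma_j}(b)\to0.$$

{\em Step 2: connecting to them.} Choose $\lambda(a)<\lambda'<\lambda''<\lambda(b)$, and a smooth nondecreasing function $\beta$ that is $0$ below $\lambda'$ and $1$ above $\lambda''$. For small $v\in\R^n$ define
$$\tilde f(x,\lambda)=f(x+\beta(\lambda)v,\lambda),$$
with the translation cut off outside a neighborhood of $D$. Then $\tilde f\to f$ in $C^k$ as $v\to0$. In the coordinate $y=x+\beta(\lambda_j(t))v$, the perturbed system with timing $\sigma_j$ is
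$$\dot y=f(y,\lambda_j)+v\,\frac{d}{dt}\beta(\lambda_j(t)).$$
For large $j$, the last term vanishes outside $[a,b]$, and $\beta(\lambda_j)$ rises from $0$ to $1$ on $[a,b]$. By Gronwall's inequality, the perturbed pullback attractor satisfies
$$y(b)=x^{\sigma_j}(b)+v+E_j(v),\qquad|E_j(v)|\le(e^{L(b-a)}-1)|v|\le|v|/2,$$
with $E_j$ continuous. By Brouwer's theorem, $v\mapsto\Delta_j-E_j(v)$ has a fixed point with $|v|\le2|\Delta_j|$. For this $v$ we have $y=y_j$ on $[b,\infty)$, so $\sigma_j$ tips for $(\tilde f,\Lambda)$. Since $\Delta_j\to0$, statement 3 fails.

For the last assertion, choose a point $p$ in the basin of a sink other than $X_+$ whose backward $f_\infty$-orbit converges to $Y_+$ and stays within $\delta$ of it. In Step 1, replace $z_j$ by $z_j(t)+\phi_\infty^{t-T_j}(p)-Y_+$ on $[t_0,T_j]$. Take $T_j$ so large that the defect still tends to zero and $\lambda_j(T_j)\to\lambda_+$. The same argument on $[t_0,T_j]$ gives solutions with $y_j(t_0)\to x(t_0)$ and $y_j(T_j)\to p$. By Lemma \ref{local} they converge to the other sink. Step 2 then gives systems arbitrarily close to $f$ that tip to a sink, and this is an open property by Theorem \ref{stair}.
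\end{proof}

Under the hypotheses of the last assertion, every $f$ is therefore FIS, or tips robustly, or lies on the boundary of an open set. The systems of the third kind are nowhere dense.

\section{An Example}\label{example}

FBS and the tipping conditions of \cite{KJ,WXA} involve only $R_0$. One might hope that some fixed $R_m$ would be enough, at least in the plane. Here is a family showing that it is not. For $z\in\mathbb C$ and $a,\mu>0$, consider
\begin{equation}\label{spiral}
\dot z=\Big(i+\mu\big(|z-c|^2-1\big)\big(4-|z-c|^2\big)\Big)(z-c),\qquad c=c(\lambda)=ae^{i\lambda},
\end{equation}
with $\Lambda$ increasing from $0$ to $\pi$. The sink $X=c$ moves along a half circle. Its basin is the open unit disc about $c$, and all points outside the closed disc converge to the periodic orbit $|z-c|=2$. Let
$$\ell_m=2ma\sin\frac{\pi}{2m}.$$
By concavity of the sine, this is the greatest length of a polygon with $m$ edges inscribed in order in the half circle. The numbers $\ell_m$ increase strictly to $\pi a$.

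\begin{prop}\label{hierarchy}
For system \eqref{spiral} the following hold.
\begin{enumerate}
\item If $\pi a<1$, then every timing tracks, for every $\mu$.
\item If $\ell_{m+1}<1$, then $R_m(s)$ lies in a compact subset of $\B(s)$, for all $s\in\Rb$ and every $\mu$.
\item If $\pi a>1$, then for all small $\mu$ some rescaling tips to the outer periodic orbit.
\end{enumerate}
\end{prop}
\begin{proof}
The distance $|z-c|$ does not increase along a frozen orbit inside the unit disc. A jump of the parameter increases it by at most the corresponding chord. A point of $R_m(s)$ is compared with $X(s)$ after $m+1$ jumps, so its distance from $X(s)$ is at most $\ell_{m+1}$ whenever $\ell_{m+1}<1$. This proves statement 2, and statement 1 follows from Theorem \ref{main}.

For statement 3, choose $l$ with $\ell_l>1$ and put $c_j=c(j\pi/l)$. First let $\mu=0$, so that the frozen flows are rotations. Start at $c_0$. For $j=1,\dots,l-1$, jump to the parameter $j\pi/l$ and wait until $z-c_j$ is a positive multiple of $c_j-c_{j+1}$. Each jump then increases the distance to the center by a full chord, and at the end $|z-c_l|=\ell_l>1$. With the same waiting times, $|z-c_l|>1$ for all small $\mu>0$. A final long pause at $\lambda=\pi$ takes the staircase into the interior of any thin annulus $W$ about $|z-c_l|=2$. Now apply Theorem \ref{stair}.
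\end{proof}

Given $m$, choose $a$ with $\ell_{m+1}<1<\pi a$ and take $\mu$ small. Then no staircase with $m$ steps reaches the boundary of a basin, and yet a smooth rescaling tips. Since $2a=\ell_1<1$, every position of the sink lies in every frozen basin, so neither Theorem \ref{KJthm}(1) nor threshold instability detects this tipping. For weak damping, safety is decided by the length $\pi a$ of the path, whereas FBS sees only its diameter $2a$.

\section{Conclusion}\label{conclusion}

In every dimension, the possibility of R-tipping is determined by the frozen systems, through finite concatenations of their orbits. Forward basin stability is the first of an infinite sequence of necessary tests, and IFBS is the exact condition for every timing to track. Forward inflowing stability, introduced as a sufficient condition, is also necessary for R-tipping to be excluded robustly.

One case is not settled here. In Theorem \ref{interior} the perturbed input is only continuous and uniformly close to $\Lambda$, and it need not be monotone. Theorem \ref{fixed} keeps $\Lambda$ fixed, but it assumes (H). We do not know whether $\Lambda$ can be kept fixed for arbitrary frozen dynamics. This would require realizing pseudo-orbits through general recurrent sets by $C^k$-small perturbations, a problem that resembles the $C^k$ closing lemma. It would also be natural to extend Theorem \ref{main} to paths of periodic orbits and other attractors.

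\end{document}
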